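\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\mr}{{\mathcal{M}}}
\newcommand{\F}{{\mathcal{F}}}

\begin{document}

\title{\bf Landau's theorem for slice regular functions via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Landau's theorem gives sharp radii of injectivity and covering for a holomorphic self-map of the disk that fixes the origin. Its extension to slice regular self-maps of the quaternionic unit ball is due to Bisi--Stoppato and to Xu--Wang. This work proves the quaternionic theorem, including the description of the extremal maps, directly from the power series expansion. Parseval's identity yields one quadratic inequality for sequences of quaternions. Substituting the powers of a point gives the growth bounds and the extremal maps, while substituting the differences of the powers of two points gives injectivity. The covering property then follows from Brouwer's fixed point theorem. No result on regular quotients, zeros, differentials or openness of slice regular functions is needed, and no Schwarz--Pick lemma is assumed.
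\end{abstract}

\section{Introduction}

Let $\hh$ denote the algebra of quaternions and let $B(0,r):=\{q\in\hh:|q|<r\}$. This work concerns the self-maps of
\[\B:=B(0,1)\]
that are regular in the following sense, due to Gentili and Struppa~\cite{GS}.

\begin{definition}
A function $f:\B\to\hh$ is \emph{slice regular}, or simply \emph{regular}, if for each $I\in\hh$ with $I^2=-1$ the map $(x,y)\mapsto f(x+Iy)$ is of class $C^1$ and satisfies $\partial_xf+I\partial_yf=0$. Its \emph{Cullen derivative} is $\partial_cf:=\partial_xf$.
\end{definition}

Much of the theory of bounded holomorphic functions has been carried over to these maps: see~\cite{Sto} for M\"obius transformations, \cite{BC,BSpick} for Schwarz--Pick lemmas and~\cite{ABCS} for Nevanlinna--Pick interpolation. Our subject is the counterpart of a theorem of Landau~\cite{Lan}, for which see also \cite[\S2.10]{Hei}. It states that a holomorphic self-map $f$ of the unit disk with $f(0)=0$ and $|f'(0)|=a\in(0,1)$ is injective in the disk about $0$ of radius
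\[\rho:=\frac{1-\sqrt{1-a^2}}{a}\,,\]
and that the image of this disk contains the disk about $0$ of radius $\rho^2$. Bisi and Stoppato obtained the next result as Theorem~5.2 of~\cite{BS}.

\begin{theorem}\label{main}
Let $a\in(0,1)$, let $\rho$ be as above and let $f:\B\to\B$ be regular, with $f(0)=0$ and $|\partial_cf(0)|=a$. Then:
\begin{enumerate}
\item $f$ is injective in $B(0,\rho)$.
\item Whenever $0<r\leq\rho$,
\[B\Big(0,r\frac{a-r}{1-ar}\Big)\subseteq f(B(0,r))\subseteq B\Big(0,r\frac{a+r}{1+ar}\Big)\,.\]
In particular, $f(B(0,\rho))$ contains $B(0,\rho^2)$.
\item Each of these conditions implies the other two:
\begin{enumerate}
\item $f$ is not injective in any ball $B(0,R)$ with $\rho<R\leq1$;
\item $|f(q_0)|=\rho^2$ for some $q_0$ with $|q_0|=\rho$;
\item $f(q)=q\mr(q)$ for a regular M\"obius transformation $\mr$ of $\B$ (in which case $\mr(0)=\partial_cf(0)$ has modulus $a$).
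\end{enumerate}
\end{enumerate}
\end{theorem}

The radius of injectivity, its extremal maps and the covering property also appear in the earlier preprint of Xu and Wang \cite[Theorem~1.4 and Lemma~3.5]{XW}. Both works follow the classical plan: a value $v$ that is taken twice must be small, and this conflicts with a lower bound for $|f|$. Both show that $v$ is small by forming a regular quotient with numerator $f-v$ and dividing it by two M\"obius factors. In~\cite{BS}, the argument rests on the factorization and multiplicities of quaternionic zeros and on the structure of the singular set of $f$. In~\cite{XW}, it splits into two cases, according to whether the two preimages lie on the same sphere of conjugate quaternions; it uses the quaternionic Schwarz--Pick lemma with its equality case, the maximum modulus principle and the open mapping theorem.

We keep the classical plan, but replace all of these tools with one inequality for the Taylor coefficients and a fixed point argument. The only theorem about regular functions that we use is that they are sums of power series. The material is arranged in four further sections.

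Section~\ref{sec:preliminaries} fixes the notation and lists the facts that we take for granted.

Section~\ref{sec:inequality} proves that, if $f(q)=\sum_{n\geq1}q^na_n$ maps $\B$ to $\B$ and $a_1=a$, then
\[|x_1-ay_0|^2\leq(1-a^2)\Big(\sum_{n\geq1}|x_n|^2-\sum_{m\geq0}|y_m|^2\Big),\qquad y_m:=\sum_{n\geq1}x_{m+n}a_n\,,\]
for every geometrically decaying sequence $(x_n)$ in $\hh$. This comes from completing a square in Schur's inequality for Toeplitz matrices~\cite{Sch}, whose quaternionic version is due to Alpay, Bolotnikov, Colombo and Sabadini~\cite[\S3]{ABCS}. We include a proof.

In Section~\ref{sec:bounds}, we substitute $x_n=q^{n-1}$ and $x_n=p^n-q^n$. Testing on geometric sequences is the familiar way to arrive at Pick matrices, as in~\cite{ABCS}, and the first substitution recovers known growth bounds. The second is the main step of the new proof. It bounds a common value $f(p)=f(q)$, with no distinction of cases, and the bound survives in the limit when $p$ and $q$ merge.

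Section~\ref{sec:landau} deduces Theorem~\ref{main}.

\section{Background material}\label{sec:preliminaries}

We rely on the next two results, from~\cite{GS} and~\cite{Bro} respectively.

\begin{proposition}
Every regular $f:\B\to\hh$ is the sum of a series $\sum_{n\geq0}q^na_n$, with $a_n\in\hh$, that converges absolutely in $\B$. Moreover, $a_1=\partial_cf(0)$.
\end{proposition}

\begin{theorem}[Brouwer]\label{brouwer}
A continuous map from a closed ball of $\rr^4$ to itself has a fixed point.
\end{theorem}

We also use Parseval's identity. For a fixed imaginary unit $i$ and an absolutely summable sequence $(c_m)_{m\in\zz}$ in $\hh$, it reads
\[\frac1{2\pi}\int_0^{2\pi}\Big|\sum_me^{-im\theta}c_m\Big|^2d\theta=\sum_m|c_m|^2\]
and follows by integrating $\sum_{l,m}\bar c_l\,e^{i(l-m)\theta}c_m$ term by term.

The \emph{regular M\"obius transformations} of $\B$, see~\cite{Sto}, are the maps $q\mapsto\mr_b(q)w$ with $b\in\B$, $|w|=1$ and $\mr_b(q):=(1-q\bar b)^{-*}*(q-b)$. Here $*$ is the Cauchy product of power series and $(1-q\bar b)^{-*}=\sum_{n\geq0}q^n\bar b^n$. In other words,
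\begin{equation}\label{eq:moebius}
\mr_b(q)=-b+(1-|b|^2)\sum_{k\geq1}q^k\,\bar b^{\,k-1}.
\end{equation}

From now on, $a\in(0,1)$ is fixed. The real function
\[\mu(t):=\frac{a-t}{1-at}\]
is a strictly decreasing involution of $(-1,1)$. The number $\rho$ lies in $(0,a)$ and satisfies $a(1+\rho^2)=2\rho$, whence
\begin{equation}\label{eq:rho}
\mu(\rho)=\rho\,,\qquad\sqrt{1-a^2}=1-a\rho=\frac{1-\rho^2}{1+\rho^2}\,.
\end{equation}

Multiplying $f$ on the right by a constant of modulus $1$ affects neither the hypotheses nor the conclusions of Theorem~\ref{main}. It is therefore enough to treat the following class.

\begin{definition}
We denote by $\F_a$ the set of regular $f:\B\to\B$ with $f(0)=0$ and $\partial_cf(0)=a$. For $f\in\F_a$, we always write
\[f(q)=\sum_{n\geq1}q^na_n=q\,g(q)\,,\qquad g(q):=\sum_{k\geq0}q^ka_{k+1}\,,\qquad a_1=a\,.\]
\end{definition}

\section{A quadratic inequality for the Taylor coefficients}\label{sec:inequality}

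Let $f\in\F_a$. We call a sequence $(x_n)_{n\geq1}$ in $\hh$ \emph{admissible} if $|x_n|\leq Cs^n$ for some $C>0$ and $s\in(0,1)$. For such a sequence, we put $x_n:=0$ when $n\leq0$ and define
\[y_m:=\sum_{n\geq1}x_{m+n}a_n\qquad(m\in\zz)\,.\]
These series converge absolutely, because $\sum_ns^n|a_n|<\infty$.

The next lemma is a form of the quaternionic Schur inequality. The idea of its proof, namely conjugating the variable and then integrating over a circle, is that of~\cite[\S3]{ABCS}.

\begin{lemma}\label{schur}
For every admissible sequence, $\sum_{m\in\zz}|y_m|^2\leq\sum_{n\geq1}|x_n|^2$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. For $\theta\in\rr$, consider the absolutely convergent sums
\[X:=\sum_{k\geq1}e^{-ik\theta}x_k\,,\qquad
Y:=\sum_{n\geq1}(te^{i\theta})^nXa_n=\sum_{m\in\zz}e^{-im\theta}\sum_{n\geq1}t^nx_{m+n}a_n\,.\]
If $X\neq0$ then $Y=Xf(X^{-1}te^{i\theta}X)$, while if $X=0$ then $Y=0$. Thus $|Y|\leq|X|$ for all $\theta$, and Parseval's identity gives
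\[\sum_{|m|\leq N}\Big|\sum_{n\geq1}t^nx_{m+n}a_n\Big|^2\leq\sum_{k\geq1}|x_k|^2\]
for all $N$. Let $t\to1$ and then $N\to\infty$.
\end{proof}

To bring in the hypothesis $a_1=a$, we vary the first term of the sequence.

\begin{theorem}\label{key}
For every admissible sequence,
\begin{equation}\label{eq:key}
|x_1-ay_0|^2\leq(1-a^2)\Big(\sum_{n\geq1}|x_n|^2-\sum_{m\geq0}|y_m|^2\Big)\,.
\end{equation}
If equality holds, then $(1-a^2)\,y_{-k}=(x_1-ay_0)\,a_{k+1}$ for all $k\geq1$.
\end{theorem}

\begin{proof}
Let $D$ be the difference of the two sums in~\eqref{eq:key} and let $\lambda:=(x_1-ay_0)/(1-a^2)$. Replacing $x_1$ by $x_1-\lambda$ leaves $y_m$ unchanged for $m\geq1$ and turns $y_{-k}$ into $y_{-k}-\lambda a_{k+1}$ for $k\geq0$. By Lemma~\ref{schur}, applied to the modified sequence,
\begin{align*}
\sum_{k\geq1}|y_{-k}-\lambda a_{k+1}|^2
&\leq D+\big(|x_1-\lambda|^2-|x_1|^2\big)-\big(|y_0-\lambda a|^2-|y_0|^2\big)\\
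&=D-2\operatorname{Re}\big(\bar\lambda(x_1-ay_0)\big)+(1-a^2)|\lambda|^2\\
&=D-\frac{|x_1-ay_0|^2}{1-a^2}\,.
\end{align*}
Both assertions follow.
\end{proof}

\section{Bounds at one point and at two points}\label{sec:bounds}

Our first substitution gives the growth bounds of \cite[Theorem~4.3]{BS} and \cite[Proposition~3.4]{XW}, along with the one case of equality that we need.

\begin{theorem}\label{onepoint}
Let $f\in\F_a$. For all $q\in\B$,
\begin{equation}\label{eq:growth}
\frac{a-|q|}{1-a|q|}\leq|g(q)|\leq\frac{a+|q|}{1+a|q|}\,.
\end{equation}
If $|g(q)|=|q|=\rho$ at some point $q$, then $g$ is a regular M\"obius transformation.
\end{theorem}

\begin{proof}
Take $x_n:=q^{n-1}$ for $n\geq1$. Then $y_m=q^mg(q)$ for $m\geq0$, and~\eqref{eq:key} becomes
\begin{equation}\label{eq:pick}
|1-ag(q)|^2\leq(1-a^2)\,\frac{1-|g(q)|^2}{1-|q|^2}\,.
\end{equation}
In particular, $\gamma:=|g(q)|\leq1$. Since $|1-ag(q)|\geq1-a\gamma>0$, we get
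\[(1-|q|^2)(1-a\gamma)^2\leq(1-a^2)(1-\gamma^2)=(1-a\gamma)^2-(\gamma-a)^2.\]
Hence $|\gamma-a|\leq|q|(1-a\gamma)$, which is~\eqref{eq:growth}.

Now suppose that $\gamma=\rho$ and $q=\rho u$ with $|u|=1$. By~\eqref{eq:rho}, the right-hand side of~\eqref{eq:pick} is $1-a^2=(1-a\rho)^2$. This forces $y_0=g(q)=\rho$ and equality in~\eqref{eq:pick}, so Theorem~\ref{key} gives
\[a_{k+1}=(1-a\rho)\,y_{-k}\qquad(k\geq1)\,.\]
On the other hand, $y_{-k}=\sum_{j\geq0}q^ja_{k+1+j}=a_{k+1}+q\,y_{-k-1}$ for $k\geq0$. Therefore
\[q\,y_{-1}=\rho-a=-\rho(1-a\rho)\,,\qquad q\,y_{-k-1}=a\rho\,y_{-k}\quad(k\geq1)\,.\]
For $k\geq1$, it follows that $y_{-k}=-(1-a\rho)a^{k-1}\bar u^k$ and $a_{k+1}=-(1-a^2)a^{k-1}\bar u^k$. By~\eqref{eq:moebius}, this means that $g=-\mr_{au}\,\bar u$.
\end{proof}

Our second substitution bounds the values that are taken twice.

\begin{theorem}\label{twopoints}
Let $f\in\F_a$ and let $p,q\in\B$ be distinct points with $f(p)=f(q)$ and $|p|\leq|q|=:r$. Then
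\begin{equation}\label{eq:twopoints}
\frac{1-|f(q)|^2}{1-r^4}\geq\left(\frac{1-r^2}{1+r^2}\cdot\frac{1+\rho^2}{1-\rho^2}\right)^2.
\end{equation}
\end{theorem}

\begin{proof}
Take $x_n:=p^n-q^n=\sum_{j=0}^{n-1}p^j(p-q)q^{n-1-j}$, so that $|x_n|\leq nr^{n-1}|x_1|$. For $m\geq0$ we have
\[y_m=p^mf(p)-q^mf(q)=x_mf(q)\,,\]
and in particular $y_0=0$. Thus~\eqref{eq:key}, divided by $|x_1|^2\neq0$, yields
\[1\leq(1-a^2)\big(1-|f(q)|^2\big)\sum_{n\geq1}n^2r^{2n-2}=(1-a^2)\big(1-|f(q)|^2\big)\frac{1+r^2}{(1-r^2)^3}\,.\]
In view of~\eqref{eq:rho}, this is~\eqref{eq:twopoints}.
\end{proof}

\section{The quaternionic Landau theorem}\label{sec:landau}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{main}]
As observed in Section~\ref{sec:preliminaries}, we may assume that $f\in\F_a$.
\begin{enumerate}
\item Suppose that $f(p)=f(q)$ with $p\neq q$ and $|p|\leq|q|=r<\rho$. The right-hand side of~\eqref{eq:twopoints} then exceeds $1$, so $|f(q)|<r^2$. However, \eqref{eq:growth} gives $|f(q)|\geq r\mu(r)\geq r\rho\geq r^2$, a contradiction.

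\item The second inclusion follows from~\eqref{eq:growth}, because $t\mapsto t\frac{a+t}{1+at}$ is strictly increasing on $[0,1)$. For the first, let $|v|<r\mu(r)$. By~\eqref{eq:growth}, we have $|g|\geq\mu(r)>0$ on $\overline{B(0,r)}$. Hence
\[q\mapsto v\,g(q)^{-1}\]
maps $\overline{B(0,r)}$ continuously into $B(0,r)$. By Theorem~\ref{brouwer} it has a fixed point $q$, which lies in $B(0,r)$ and satisfies $f(q)=q\,g(q)=v$. When $r=\rho$, the radius $r\mu(r)$ equals $\rho^2$.

\item We argue cyclically.
\begin{enumerate}
\item[$(a)\Rightarrow(b)$] By (a) and property~1, there are points $p_k\neq q_k$ with $f(p_k)=f(q_k)$, $|p_k|\leq|q_k|$ and $|q_k|\to\rho$. Along a subsequence, $q_k$ tends to a point $q_0$ of modulus $\rho$. Passing to the limit in~\eqref{eq:twopoints} gives $|f(q_0)|\leq\rho^2$, while~\eqref{eq:growth} gives $|f(q_0)|\geq\rho\mu(\rho)=\rho^2$.

\item[$(b)\Rightarrow(c)$] Here $|g(q_0)|=|q_0|=\rho$, so $g$ is a regular M\"obius transformation by Theorem~\ref{onepoint}. Its value at $0$ is $\partial_cf(0)$.

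\item[$(c)\Rightarrow(a)$] Since $|\mr(0)|=a$, we can write $\mr=\mr_{au}\,w$ with $|u|=|w|=1$. For $t\in(-1,1)$, summing the series~\eqref{eq:moebius} gives $\mr_{au}(tu)=-\mu(t)u$, whence
\[f(tu)=-t\,\mu(t)\,u^2w\,.\]
As $\mu$ is an involution, $f(tu)=f(\mu(t)u)$. Given $R>\rho$, choose $t$ with $\rho<t<\min\{a,R\}$. Then $0<\mu(t)<\rho$, so $tu$ and $\mu(t)u$ are distinct points of $B(0,R)$ with the same image.\qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\end{document}
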